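\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\wC}{\widehat\C}
\newcommand{\wR}{\widehat\R}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

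\title{Piecewise circular Jordan curves: optimal weldings and the threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Jordan curves of least Loewner energy whose conformal welding sends $n$ given points to $n$ given points. Wang showed that such curves are $C^1$ and piecewise circular, and expected them to be unique. We prove that a minimizer always exists, and that it is unique for all data if and only if $n\le5$. The number of minimizers is unbounded as $n$ grows. For every $n$, uniqueness does hold for convex curves, for energy at most $4\log2$, and for all data outside a set of codimension at least one. Off this set, the gradient of the minimal energy gives the accessory parameters of the two uniformizing maps. The main tool is a sharp inequality of Lebedev--Milin type for circular segments.
\end{abstract}

\section{Introduction}

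By a {\it polygon} we mean a $C^1$ Jordan curve $\g\subset\wC$ that is cut by $n\ge3$ {\it vertices} $z_1,\dots,z_n$ into arcs of circles or lines, its {\it edges}. Polygons solve a natural interpolation problem. Let $f$ and $g$ map the upper and lower half-planes conformally onto the two sides of a Jordan curve, and let $h=g^{-1}\circ f$ be its welding. Given cyclically ordered points $x_1,\dots,x_n$ and $y_1,\dots,y_n$ of $\wR$, we look for the curve of least Loewner energy with $h(x_j)=y_j$ for all $j$. The Loewner energy is a K\"ahler potential for the Weil--Petersson metric on the universal Teichm\"uller space \cite{TT,W2}, and it vanishes only when $h$ is M\"obius.

This is one of a dual pair of problems. In the other one, the curve is required to pass through $n$ given points in a given isotopy class. Its solutions are the $C^1$ piecewise geodesic curves of Marshall, Rohde and Wang \cite{MRW}, whose weldings are piecewise M\"obius. Bonk, Junnila, Rohde and Wang \cite{BJRW} proved that they are unique. The interpolation problem was posed by Wang \cite{W3}, after Mesikepp \cite{Me} had solved a version for slits with one pair of welded points. Wang showed that every minimizer is a polygon. She left existence and uniqueness open, and wrote that there is ``strong evidence to believe in the uniqueness''.

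We settle this question. {\it A minimizer always exists, and it is unique for all data if and only if $n\le5$} (Theorems \ref{exist}, \ref{five} and \ref{six}). Here and below, uniqueness is understood up to M\"obius maps. There is a consequence which does not mention the energy, and which resembles simultaneous uniformization. Any two half-planes with $n$ marked boundary points are conformally the two sides of a polygon. This polygon is always unique when $n\le5$, and for no larger $n$.

Our uniqueness results rest on Theorem \ref{LM} in Section \ref{sec:seg}, a sharp exponential trace inequality on the region between a circular arc and its chord. It extends the Lebedev--Milin inequality for the disk. We prove it by adapting a transport argument of Calvez and Carrillo \cite{CC}.

In Section \ref{sec:opt} we use the isometric welding theorem of Viklund and Wang \cite{VW} to remove the curve from the problem. Lemma \ref{relax} expresses the minimal energy as the least Dirichlet integral of a pair of functions subject to $n-2$ scalar constraints.

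Theorem \ref{calib} in Section \ref{sec:poly} gives a geometric test for minimality. Put a vertex of a polygon at $\infty$. If the polygon does not enter the interior of the convex hull of any of its edges, then it is the unique minimizer for its data. The test applies, for every $n$, to convex polygons, to polygons of energy at most $4\log 2$, and to the minimizers for fine samples of a fixed welding of finite energy. Theorem \ref{access} shows that the minimizer is unique exactly where the minimal energy is differentiable, hence outside countably many Lipschitz hypersurfaces. It also identifies the gradient with the residues of the Schwarzian derivatives of $f$ and $g$. This is the counterpart of the accessory parameter formula in \cite{BJRW}.

In Section \ref{sec:five} we show that every polygon with at most five edges passes the test. Finally, in Section \ref{sec:six}, we construct hexagons with two linked edges which are not minimizers. We deduce that uniqueness fails for every $n\ge6$, and that the number of minimizers has no bound independent of $n$ (Theorem \ref{many}).

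\section{Circular segments}\label{sec:seg}

We write $\H$ and $\bL$ for the upper and lower half-planes. For an open set $U$, let
\[
\cD_U(\varphi,\psi)=\int_U\nabla\varphi\cdot\nabla\psi,\qquad \cD_U(\varphi)=\cD_U(\varphi,\varphi),
\]
and let $\cE(U)$ be the space of real functions whose weak gradient is in $L^2(U)$. Boundary values are traces. The mean of $\varphi$ over an arc $e$ with respect to arclength is denoted by $\langle\varphi\rangle_e$.

Let $e$ be a bounded circular arc with curvature $\kappa\ne0$ and length $|e|$. Its {\bf angle} is $|\kappa||e|\in(0,2\pi)$, and its {\bf segment} $\Sigma(e)$ is the interior of its convex hull.

Fix $0<\beta<\pi$ and let $V=\{0<\Im z<\beta\}$. The function $\phi(z)=\tanh(z/2)$ maps $V$ conformally onto the segment of an arc $e$ with endpoints $\pm1$, curvature $\sin\beta$ and angle $2\beta$. The line $\R+i\beta$ is mapped to $e$, and $|\phi'(x+iy)|=1/(\cosh x+\cos y)$. Normalized arclength on $e$ therefore corresponds to the probability density
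\[
\rho_0(t)=\frac{\sin\beta}{2\beta(\cosh t+\cos\beta)}.
\]
For a smooth function $\nu$ on $\R$ with $\nu,\nu'=O(e^{-|t|})$, set
\[
W(z)=\frac\beta\pi\log\Big|\sinh\frac{\pi z}{2\beta}\Big|,\qquad
G_\nu(z)=-\frac1\beta\int_\R W(z-i\beta-t)\,\nu(t)\dd t .
\]
Then $G_\nu$ is harmonic in $V$ and $C^1$ up to the boundary. Since $|\sinh(a+ib)|^2=\sinh^2a+\sin^2b$, its outer normal derivative is $0$ on $\R$ and $\nu(t)$ at $t+i\beta$. As $x\to\pm\infty$ we have, uniformly in $y$,
\begin{equation}\label{Gasym}
G_\nu(x+iy)=-\frac{|x|}{2\beta}\int\nu+O(1),\qquad
\partial_xG_\nu(x+iy)\to\mp\frac1{2\beta}\int\nu .
\end{equation}

\begin{lemma}\label{stat}
The function $\log\rho_0+2W*\rho_0$ is constant on $\R$, and
\begin{equation}\label{flux}
\rho_0(r)=2\iint_{s<r<t}W'(t-s)\rho_0(s)\rho_0(t)\dd s\dd t .
\end{equation}
\end{lemma}

\begin{proof}
The harmonic function $\log|\phi'|=-|x|+O(1)$ has outer normal derivative $0$ on $\R$ and $2\beta\rho_0$ on $\R+i\beta$. So $\log|\phi'|-2\beta G_{\rho_0}$ is bounded and has zero normal derivative. By reflection it is constant, and restricting it to $\R+i\beta$ gives the first claim. Differentiating, we obtain
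\[
-\rho_0'(t)=2\rho_0(t)\ \mathrm{p.v.}\!\int W'(t-s)\rho_0(s)\dd s .
\]
Integrate this over $t>r$. The part with $s>r$ cancels because $W'$ is odd, and \eqref{flux} remains.
\end{proof}

The next lemma is an inequality of logarithmic Hardy--Littlewood--Sobolev type. Its proof follows the method used in \cite{CC} for the kernel $\log|t|$.

\begin{lemma}\label{entropy}
Let $\rho$ be a continuous probability density such that $\log(\rho/\rho_0)$ is bounded, and let $\nu=\rho-\rho_0$. Then
\begin{equation}\label{ent}
\int\rho\log\frac{\rho}{\rho_0}+\iint W(t-s)\nu(s)\nu(t)\dd s\dd t\ \ge\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $F(\rho)=\int\rho\log\rho+\iint W(t-s)\rho(s)\rho(t)\dd s\dd t$. By Lemma \ref{stat}, the left side of \eqref{ent} equals $F(\rho)-F(\rho_0)$. Let $T$ be the increasing diffeomorphism of $\R$ with $\rho(T)T'=\rho_0$. At each point, each of the two densities is comparable to the smaller of its two tail masses, so $\log T'$ is bounded. For $s<t$, write $\ell=t-s$ and $\tilde\ell=T(t)-T(s)$. Changing variables and then using \eqref{flux},
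\begin{align*}
F(\rho)-F(\rho_0)&=-\int\rho_0\log T'+2\iint_{s<t}\big(W(\tilde\ell)-W(\ell)\big)\rho_0(s)\rho_0(t)\dd s\dd t\\
&=2\iint_{s<t}\Big(W(\tilde\ell)-W(\ell)-W'(\ell)\int_s^t\log T'\Big)\rho_0(s)\rho_0(t)\dd s\dd t .
\end{align*}
The function $\ell W'(\ell)=\frac\ell2\coth\frac{\pi\ell}{2\beta}$ is positive and increasing, so $W$ is convex as a function of $\log\ell$. Together with Jensen's inequality, this gives
\[
W(\tilde\ell)-W(\ell)\ge\ell W'(\ell)\log\frac{\tilde\ell}{\ell}\ge W'(\ell)\int_s^t\log T' .\qedhere
\]
\end{proof}

We now pass to the dual inequality, as is done for the disk in \cite{CL}.

\begin{thm}\label{LM}
If $e$ is a circular arc of angle $\alpha$ and $\sigma\in\cE(\Sigma(e))$, then
\begin{equation}\label{eqLM}
\log\langle e^\sigma\rangle_e-\langle\sigma\rangle_e\le\frac1{2\alpha}\,\cD_{\Sigma(e)}(\sigma).
\end{equation}
\end{thm}

\begin{proof}
After a similarity we have $\Sigma(e)=\phi(V)$ with $2\beta=\alpha$. By density, continuity of the trace and Fatou's lemma, we may assume that $\sigma$ is smooth on $\C$. Let $q(t)=\sigma(\phi(t+i\beta))$, $\rho=e^q\rho_0/\langle e^\sigma\rangle_e$ and $\nu=\rho-\rho_0$. The left side of \eqref{eqLM} is
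\[
\int q\nu-\int\rho\log(\rho/\rho_0).
\]
Apply Green's formula on long rectangles in $V$. The vertical sides do not contribute in the limit, by \eqref{Gasym} and $\int\nu=0$. We obtain $\cD_V(\sigma\circ\phi,G_\nu)=\int q\nu$ and $\beta\cD_V(G_\nu)=-\iint W(t-s)\nu(s)\nu(t)\dd s\dd t$. Hence, by Lemma \ref{entropy},
\[
\int q\nu\le\frac1{4\beta}\cD_V(\sigma\circ\phi)+\beta\cD_V(G_\nu)
\le\frac1{2\alpha}\cD_{\Sigma(e)}(\sigma)+\int\rho\log\frac\rho{\rho_0}.\qedhere
\]
\end{proof}

\begin{remark}
The constant is sharp for every $\alpha$, since for $\sigma=\eps\Re z$ on $\phi(V)$ the two sides agree to second order in $\eps$. The limit $\alpha\to2\pi$ is the Lebedev--Milin inequality. The limit $\alpha\to0$ is Onofri's inequality for axially symmetric functions on the sphere.
\end{remark}

\section{Optimal weldings}\label{sec:opt}

A {\bf marked curve} is an oriented Jordan curve $\g\subset\wC$ with $n\ge3$ distinct vertices $z_1,\dots,z_n=z_0$ in cyclic order. The edge $e_j$ is the closed arc from $z_j$ to $z_{j+1}$. Let $\Om_+$ and $\Om_-$ be the regions to the left and to the right of $\g$. Choose conformal maps $f:\H\to\Om_+$ and $g:\bL\to\Om_-$ with $f(\infty)=g(\infty)=z_n$. The {\bf data} of $\g$ are the two increasing sequences
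\[
x_j=f^{-1}(z_j),\qquad y_j=g^{-1}(z_j),\qquad 1\le j\le n-1 .
\]
Each of them is defined up to an increasing affine map. The data with $x_1=y_1=0$ and $x_2=y_2=1$ form a convex open set $X_n\subset\R^{2n-6}$.

We call $\g$ {\bf normalized} if $(z_1,z_2,z_n)=(0,1,\infty)$, and then we let $f$ and $g$ fix $0,1,\infty$. Normalized curves are said to converge if their data converge and $f,g$ converge uniformly on the closed half-planes in the spherical metric. When counting marked curves, we identify those that differ by a M\"obius map.

The Loewner energy $I(\g)\in[0,\infty]$ is a M\"obius invariant of Jordan curves \cite{RW}. We use the following known facts.

\begin{itemize}
\item[(E1)] \cite{W2} If $\infty\in\g$ and $f,g$ fix $\infty$, then
\[
\pi I(\g)=\cD_\H(\log|f'|)+\cD_\bL(\log|g'|).
\]
\item[(E2)] \cite{RW,VW} A curve of energy at most $M$ is a $K(M)$-quasicircle, and it is rectifiable in the spherical metric.
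\item[(E3)] \cite[Theorem 1.2]{VW} If $u\in\cE(\H)$ and $v\in\cE(\bL)$, then the relation $\int_0^xe^u=\int_0^{h(x)}e^v$ defines a homeomorphism $h$ of $\R$. It is the welding $g^{-1}\circ f$ of a curve $\g$ through $\infty$ with $\pi I(\g)\le\cD_\H(u)+\cD_\bL(v)$.
\item[(E4)] If $\g$ contains $[0,\infty]$ and a point of argument $2\theta\in(0,2\pi)$, then $I(\g)\ge-8\log\sin\theta$. This is \cite[Proposition 3.1]{W1}, because $I(\g)$ is then the chordal energy of the rest of $\g$ in $\C\smallsetminus[0,\infty)$; see \cite{RW}.
\end{itemize}

\begin{definition}
Let $E(x,y)$ be the infimum of $I$ over the marked curves with data $(x,y)$. A curve that attains it is a {\bf minimizer} for these data.
\end{definition}

The property of being a minimizer, or the unique minimizer, is not affected by M\"obius maps or by cyclic relabeling of the vertices. So we may put any vertex at $\infty$ and call it $z_n$.

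A pair $(u,v)\in\cE(\H)\times\cE(\bL)$ is {\bf admissible} for $(x,y)$ if
\begin{equation}\label{adm}
\int_{x_j}^{x_{j+1}}e^u=\int_{y_j}^{y_{j+1}}e^v,\qquad 1\le j\le n-2 .
\end{equation}
Such pairs exist: start from $u=v=0$, and for each $j$ add a bump on the shorter of the two intervals.

\begin{lemma}\label{relax}
We have $\pi E(x,y)=\inf\big(\cD_\H(u)+\cD_\bL(v)\big)$, where the infimum is over all admissible pairs.
\end{lemma}

\begin{proof}
Let $\g$ have finite energy, data $(x,y)$ and $z_n=\infty$. Then the pair $(\log|f'|,\log|g'|)$ is admissible, since both sides of \eqref{adm} equal $|e_j|$. By (E1), the infimum is at most $\pi E(x,y)$. Conversely, let $(u,v)$ be admissible, and translate so that $x_1=y_1=0$. The welding in (E3) then satisfies $h(x_j)=y_j$ for all $j$, which gives the opposite inequality.
\end{proof}

Recall that a function of $\xi$ is {\bf locally semiconcave} if near each point it becomes concave after subtracting a multiple of $|\xi|^2$. Such a function is continuous.

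\begin{lemma}\label{semi}
The function $E$ is locally semiconcave.
\end{lemma}

\begin{proof}
Fix $(x,y)$. Choose real functions $\chi_j\in C_c^\infty(\C)$ with $\chi_j(x_k)=\delta_{jk}$. For small $\xi\in\R^{n-1}$, the map $\Phi_\xi(z)=z+\sum\xi_j\chi_j(z)$ is a diffeomorphism of $\overline\H$ that sends $x_j$ to $x_j+\xi_j$. Its derivative $\partial_1\Phi_\xi$ in the horizontal direction is positive. Set
\begin{equation}\label{transport}
u_\xi=(u-\log\partial_1\Phi_\xi)\circ\Phi_\xi^{-1},
\end{equation}
and define $v_\eta$ on $\bL$ in the same way. Then $(u,v)\mapsto(u_\xi,v_\eta)$ is a bijection from the admissible pairs for $(x,y)$ onto those for $(x+\xi,y+\eta)$. By a change of variables,
\[
\cD_\H(u_\xi)=\int_\H A_\xi(\nabla u-b_\xi)\cdot(\nabla u-b_\xi).
\]
Here the positive matrix $A_\xi$ and the vector $b_\xi$ are smooth in $(\xi,z)$ and do not depend on $u$. Outside a fixed compact set they equal the identity and $0$. So $1+\cD_\H(u_\xi)$ is comparable to $1+\cD_\H(u)$, and its second derivatives in $\xi$ are $O(1+\cD_\H(u))$. Thus only pairs with bounded Dirichlet integrals matter in Lemma \ref{relax} near $(x,y)$. It follows that $E$ is there an infimum of functions with uniformly bounded second derivatives.
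\end{proof}

The statement below that minimizers are polygons is due to Wang \cite{W3}. We include a short proof from Lemma \ref{relax}.

\begin{thm}\label{exist}
For all data there is a minimizer, and every minimizer is a polygon. If $d_k\to d$ in $X_n$, then every sequence of normalized minimizers for $d_k$ has a subsequence that converges to a minimizer for $d$.
\end{thm}

\begin{proof}
Consider curves $\g_k$ of bounded energy whose maps $f_k,g_k$ fix $0,1,\infty$. By (E2), these maps extend to uniformly quasiconformal maps of $\wC$. Along a subsequence they therefore converge uniformly to the two maps of a quasicircle $\g$. By (E1) and Fatou's lemma, $I(\g)\le\liminf I(\g_k)$. If the data of $\g_k$ converge to $d\in X_n$, then $\g$ has data $d$. This proves existence. Since $E$ is continuous, it also proves the last claim.

Let $\g$ be a minimizer with $z_n=\infty$. Then $(\log|f'|,\log|g'|)$ attains the infimum in Lemma \ref{relax}. So there are Lagrange multipliers $\kappa_j$ with
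\[
\cD_\H(\log|f'|,\varphi)=\sum_{j=1}^{n-2}\kappa_j\int_{x_j}^{x_{j+1}}\varphi\,|f'|,\qquad\varphi\in C_c^\infty(\C).
\]
By the Cauchy--Riemann equations, the left side is the pairing of $\varphi$ with the distributional derivative of $\arg f'$ on $\R$. Hence the tangent angle of $\g$ is a continuous function of arclength. Its slope is $\kappa_j$ on $e_j$, and $0$ on the two unbounded edges. Sending a different vertex to $\infty$ shows that $\g$ is also $C^1$ at $z_n$.
\end{proof}

\section{Piecewise circular curves}\label{sec:poly}

\subsection{General facts}

We allow consecutive edges of a polygon to lie on the same circle. In this subsection $\g$ is a polygon with $z_n=\infty$. Let $\kappa_j$ be the curvature of $e_j$, counted as positive when $e_j$ turns to the left. The edges $e_0$ and $e_{n-1}$ are rays, so $\kappa_0=\kappa_{n-1}=0$. We write $u_0=\log|f'|$ and $v_0=\log|g'|$. The following identity is a form of the Polyakov--Alvarez formula.

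\begin{lemma}\label{PA}
The functions $u_0,v_0$ are bounded and continuous on the closed half-planes, and $I(\g)<\infty$. For $\sigma_\pm\in\cE(\Om_\pm)$, put $u=u_0+\sigma_+\circ f$ and $v=v_0+\sigma_-\circ g$. Then $(u,v)$ is admissible if and only if
\begin{equation}\label{adm2}
\langle e^{\sigma_+}\rangle_{e_j}=\langle e^{\sigma_-}\rangle_{e_j},\qquad1\le j\le n-2 .
\end{equation}
Moreover, $\cD_\H(u)+\cD_\bL(v)-\pi I(\g)$ equals
\begin{equation}\label{excess}
\cD_{\Om_+}(\sigma_+)+\cD_{\Om_-}(\sigma_-)+2\sum_{j=1}^{n-2}\kappa_j\int_{e_j}(\sigma_+-\sigma_-)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
The curve is $C^{1,1}$ on the sphere. By the Kellogg--Warschawski theorem \cite[Section 3.3]{Po}, $\log f'$ is continuous on $\overline\H\cup\{\infty\}$. On $\R$, the function $\tau=\arg f'$ has derivative $\kappa_j|f'|$ on $(x_j,x_{j+1})$, and derivative $0$ outside $[x_1,x_{n-1}]$. By continuity at $\infty$ we have $\int\tau'=0$. Comparing imaginary parts on $\R$ gives
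\[
\log f'(z)=\text{const}-\frac1\pi\int\log(z-t)\,\tau'(t)\dd t .
\]
So $u_0\in\cE(\H)$, and Green's formula gives
\begin{equation}\label{green}
\cD_\H(u_0,\varphi)=\int_\R\varphi\,\tau'=\sum_j\kappa_j\int_{x_j}^{x_{j+1}}\varphi\,|f'|
\end{equation}
for $\varphi\in C_c^\infty(\C)$. These functions are dense in $\cE(\H)$ for the Dirichlet seminorm. Both sides of \eqref{green} are continuous in this seminorm, because $\tau'$ is bounded, compactly supported and of mean zero. Thus \eqref{green} holds for all $\varphi\in\cE(\H)$. The same formula holds for $v_0$ with the opposite sign, since the outer normal is reversed. Expanding the squares gives \eqref{excess}, and \eqref{adm2} is \eqref{adm} after a change of variables.
\end{proof}

The form of the Schwarzian derivative $S_f=(f''/f')'-\frac12(f''/f')^2$ of a map onto a circular arc polygon is classical. We will need its residues, the {\bf accessory parameters}.

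\begin{lemma}\label{schw}
We have $S_f(z)=\sum_{j=1}^{n-1}\dfrac{c_j}{z-x_j}$ and $S_g(z)=\sum_{j=1}^{n-1}\dfrac{c_j^*}{z-y_j}$, where
\[
\pi c_j=(\kappa_{j-1}-\kappa_j)|f'(x_j)|,\qquad\pi c_j^*=(\kappa_j-\kappa_{j-1})|g'(y_j)| .
\]
\end{lemma}

\begin{proof}
By reflection, $S_f$ is real on $\R$ and extends analytically to $\C\smallsetminus\{x_1,\dots,x_{n-1}\}$. Fix $j$, and translate and rotate so that $x_j=z_j=0$ and $\lambda=f'(0)>0$. Near $0$, the imaginary part of $-1/f$ is $\kappa_j/2$ on the positive axis and $\kappa_{j-1}/2$ on the negative axis. Put $B=(\kappa_{j-1}-\kappa_j)/2\pi$. Reflecting $-1/f-B\log z$, we find that
\[
-\frac1{f(z)}=-\frac1{\lambda z}+B\log z+\text{(analytic at $0$)}.
\]
Therefore $S_f(z)=2B\lambda/z+O(1)$. The same computation at $\infty$, in the coordinate $-1/z$, gives $S_f(z)=O(z^{-3})$. For $g$, the logarithm has imaginary part $-\pi$ on the negative axis, which changes the sign.
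\end{proof}

\subsection{Unobstructed polygons}

\begin{definition}
A polygon with $z_n=\infty$ is {\bf unobstructed} if $\g\cap\Sigma(e_j)=\emptyset$ for every $j$ with $\kappa_j\ne0$.
\end{definition}

\begin{thm}\label{calib}
An unobstructed polygon is the unique minimizer for its data.
\end{thm}

\begin{proof}
We first show that the segments $\Sigma_j=\Sigma(e_j)$ are pairwise disjoint. Suppose that $w\in\Sigma_j\cap\Sigma_k$ with $j\ne k$. Each of the two chords subtends an angle less than $\pi$ at $w$, so some ray from $w$ misses both closed chords. This ray leaves $\Sigma_j$ and $\Sigma_k$ at interior points of $e_j$ and $e_k$. These two points are distinct, and the nearer one lies in the other segment. This contradicts the assumption.

Each $\Sigma_j$ is connected and misses $\g$. So it lies in $\Om_+$ if $\kappa_j>0$, and in $\Om_-$ if $\kappa_j<0$.

Let $\tilde\g$ be a curve of finite energy with the same data and with $\tilde z_n=\infty$. Let $\tilde f,\tilde g$ be its conformal maps. The harmonic functions
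\[
\sigma_+=\log|(\tilde f\circ f^{-1})'|,\qquad\sigma_-=\log|(\tilde g\circ g^{-1})'|
\]
satisfy \eqref{adm2}, and \eqref{excess} equals $\pi I(\tilde\g)-\pi I(\g)$. Suppose that $\kappa_j>0$, and let $\alpha_j$ be the angle of $e_j$. By Jensen's inequality and \eqref{adm2},
\[
\langle\sigma_-\rangle_{e_j}\le\log\langle e^{\sigma_-}\rangle_{e_j}=\log\langle e^{\sigma_+}\rangle_{e_j}.
\]
Theorem \ref{LM} now gives
\[
2\kappa_j\int_{e_j}(\sigma_+-\sigma_-)\dd s\ge2\alpha_j\big(\langle\sigma_+\rangle_{e_j}-\log\langle e^{\sigma_+}\rangle_{e_j}\big)\ge-\cD_{\Sigma_j}(\sigma_+).
\]
If $\kappa_j<0$, the same term is at least $-\cD_{\Sigma_j}(\sigma_-)$. Let $K$ be the union of the closed segments. Summing over $j$,
\[
\pi I(\tilde\g)-\pi I(\g)\ge\cD_{\Om_+\smallsetminus K}(\sigma_+)+\cD_{\Om_-\smallsetminus K}(\sigma_-)\ge0 .
\]
The open set $\Om_+\smallsetminus K$ is nonempty, since $K$ is bounded. If $I(\tilde\g)=I(\g)$, it follows that $\sigma_+$ is constant. Then $\tilde f\circ f^{-1}$ is an affine map, and it sends $\g$ and its vertices to $\tilde\g$ and its vertices.
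\end{proof}

Here is a M\"obius invariant form of the test. For an edge $e$ of a polygon $\g$, choose a M\"obius map $\mu$ with $\mu(e)=[0,\infty]$. Let $\osc(e)$ be the oscillation of $\arg\mu\in(0,2\pi)$ on $\g\smallsetminus e$. It does not depend on $\mu$.

\begin{cor}\label{osc}
A polygon $\g$ is the unique minimizer for its data in each of the following cases.
\begin{itemize}
\item[(a)] Every edge $e$ satisfies $\osc(e)\le\pi$.
\item[(b)] The curve $\g$ bounds a convex region in $\C$.
\item[(c)] $I(\g)\le4\log2$.
\end{itemize}
In particular, for every $n$, the minimizer is unique whenever $E(x,y)\le4\log2$.
\end{cor}

\begin{proof}
(a) Send $z_n$ to $\infty$, and let $e$ be a curved edge of angle $2\beta$. We can choose $\mu$ so that $\mu(\Sigma(e))=\{0<\arg z<\beta\}$. The line containing the chord of $e$ is mapped to a line through $0$, so $\arg\mu(\infty)=\beta+\pi$. A point of $\g$ in $\Sigma(e)$ would therefore give $\osc(e)>\pi$. Thus $\g$ is unobstructed.

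(b) The set $\g\smallsetminus e$ lies in a closed half-plane whose boundary contains the endpoints of $e$ and whose interior misses $e$. Its image under $\mu$ is a half-plane with $0$ on the boundary whose interior misses $[0,\infty]$. So (a) applies.

(c) If $\osc(e)>\pi$, then $\mu(\g\smallsetminus e)$ contains a point with positive real part. By (E4), $I(\g)>-8\log\sin(\pi/4)=4\log2$.
\end{proof}

Next we show that every welding of finite energy has canonical polygonal approximations.

\begin{cor}\label{sample}
Let $\g$ have finite energy, let its maps $f,g$ fix $0,1,\infty$, and let $h=g^{-1}\circ f$. Consider finite subsets of $\wR$ that contain $0,1,\infty$. If such a set has sufficiently small spherical mesh, then there is a unique curve of least energy whose welding agrees with $h$ on it. These curves converge to $\g$ as the mesh tends to $0$.
\end{cor}

\begin{proof}
Take sets with mesh tending to $0$ and corresponding minimizers $\g_k$, with $f_k,g_k$ fixing $0,1,\infty$. Since $I(\g_k)\le I(\g)$, the compactness argument in the proof of Theorem \ref{exist} applies. Every limit is a quasicircle with welding $h$, so $f_k\to f$ and $g_k\to g$. The pairs $(f_k''/f_k',g_k''/g_k')$ converge weakly in $L^2$, and by (E1) their norms do not exceed that of the limit. Hence they converge in $L^2$. By Cauchy's estimates on the disk of radius $\frac12\Im w_k$ about $w_k$, it follows that
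\begin{equation}\label{vanish}
(\Im w_k)^2|S_{f_k}(w_k)|\to0\quad\text{if $w_k$ leaves every compact subset of $\H$.}
\end{equation}

Suppose that infinitely many $\g_k$ have an edge with oscillation greater than $\pi$. Map this edge onto $[0,\infty]$ by a M\"obius map $\mu_k$ that preserves its direction. After scaling $\mu_k$, the rest of $\mu_k(\g_k)$ contains a point of modulus $1$ with positive real part. Choose $m_k\in\PSL(2,\R)$ so that $F_k=\mu_k\circ f_k\circ m_k$ fixes $0,1,\infty$. The arcs $m_k([0,\infty])$ shrink, so for each $z\in\H$ the points $m_k(z)$ leave every compact set. By \eqref{vanish}, $S_{F_k}\to0$ pointwise. By compactness, $F_k$ then tends uniformly to the identity. But $F_k([-\infty,0])$ meets the right half of the unit circle, a contradiction. So Corollary \ref{osc}(a) applies for large $k$.
\end{proof}

\subsection{Accessory parameters}

For a polygon $\g$ with data $(x,y)$, set
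\[
P(\g)=-2(c_1,\dots,c_{n-1},c_1^*,\dots,c_{n-1}^*).
\]
Given the data, $P(\g)$ determines $S_f$, and hence $\g$. If normalized polygons converge, then their Schwarzian derivatives converge locally uniformly in $\H$ and $\bL$. So $P$ is continuous.

\begin{thm}\label{access}
The minimizer for $(x,y)$ is unique if and only if $E$ is differentiable at $(x,y)$. In that case
\[
\frac{\partial E}{\partial x_j}=-2c_j,\qquad\frac{\partial E}{\partial y_j}=-2c_j^* .
\]
The points of $X_n$ with more than one minimizer lie in a countable union of Lipschitz hypersurfaces.
\end{thm}

\begin{proof}
We claim that for every minimizer $\g$, the vector $P(\g)$ is a supergradient of $E$:
\begin{equation}\label{super}
E(x+\xi,y+\eta)\le E(x,y)+P(\g)\cdot(\xi,\eta)+o(|\xi|+|\eta|).
\end{equation}
For $1\le j\le n-2$, choose $\chi_j\in C_c^\infty(\C)$ whose support meets $\R$ inside $(x_j,x_{j+1})$, with $\int_\R\chi_j|f'|=1$. There are numbers
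\[
t_j=|f'(x_j)|\,\xi_j-|f'(x_{j+1})|\,\xi_{j+1}+o(|\xi|)
\]
such that, for $u=u_0+\sum t_j\chi_j$, the integral of $e^u$ from $x_j+\xi_j$ to $x_{j+1}+\xi_{j+1}$ is $|e_j|$. By \eqref{green} and Lemma \ref{schw},
\[
\cD_\H(u)-\cD_\H(u_0)=2\sum_j\kappa_jt_j+O(|\xi|^2)=-2\pi\sum_jc_j\xi_j+o(|\xi|).
\]
Construct $v$ in the same way. Then $(u,v)$ is admissible for $(x+\xi,y+\eta)$, and Lemma \ref{relax} gives \eqref{super}.

If $E$ is differentiable at $(x,y)$, then \eqref{super} forces $P(\g)=\nabla E(x,y)$ for every minimizer. So there is only one.

For the remaining claims we use two standard properties of locally semiconcave functions \cite[Chapters 3 and 4]{CS}. Such a function is differentiable outside countably many Lipschitz hypersurfaces. It is also differentiable at every point where its gradient, taken along points of differentiability, has a limit. If $\g$ is the only minimizer for $(x,y)$, then this limit exists and equals $P(\g)$, by Theorem \ref{exist} and the continuity of $P$. Finally, $E$ is invariant under affine changes of $x$ and of $y$, so it is differentiable exactly where its restriction to $X_n$ is.
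\end{proof}

\section{Curves with at most five edges}\label{sec:five}

Call an edge of a polygon $\g$ {\bf supporting} if it lies on the boundary of an open round disk in $\wC\smallsetminus\g$. The next lemma is a version for polygons of Kneser's form of the four vertex theorem \cite{Kn}.

\begin{lemma}\label{kneser}
A polygon that is not a circle has at least four supporting edges.
\end{lemma}

\begin{proof}
If one edge were supporting from both sides, the two disks would be complementary and $\g$ would be a circle. So it suffices to find two edges that are supporting from a given side $\Om$. We may assume that $\Om$ is bounded.

Call an open disk $\Delta\subset\Om$ {\it inscribed} if $\partial\Delta$ contains at least two points of $\g$. The circle $\partial\Delta$ is tangent to $\g$ at these points. The components of $\g\smallsetminus\partial\Delta$ are open arcs, which we call the {\it gaps} of $\Delta$. There is at least one, since $\g$ is not a circle.

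For an interior point $z$ of an edge $e$, let $\Delta_z$ be the largest disk in $\Om$ tangent to $\g$ at $z$. If $e\not\subset\partial\Delta_z$, then $\partial\Delta_z$ meets $e$ only at $z$ and has strictly larger curvature. It must then meet $\g$ at another point, for otherwise $\Delta_z$ could be enlarged. In either case $\Delta_z$ is inscribed.

{\it Every gap contains a closed edge.} Otherwise the closure of some gap $J$ of a disk $\Delta$ lies in two consecutive edges. Send their common vertex to $\infty$, so that they become horizontal half-lines with $\Om$ just above them. If $\Delta$ is now bounded, both ends of $J$ equal the lowest point of $\partial\Delta$, which is impossible. Otherwise $\partial\Delta$ is a horizontal line. A half-line that meets $J$ is then disjoint from this line, so its finite endpoint belongs to $J$. As $J$ is open, it is not contained in the two edges.

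{\it If $J$ is a gap of $\Delta$ and $z\in J$ is not a vertex, then $\g\cap\partial\Delta_z\subset\overline J$.} Suppose that $w\in\g\cap\partial\Delta_z$ is not in $\overline J$. Let $a,b$ be the ends of $J$. The open chords $(a,b)\subset\Delta$ and $(z,w)\subset\Delta_z$ are crosscuts of $\Om$ with interlaced ends, so they intersect. Consider the power of a point with respect to $\partial\Delta$ minus its power with respect to $\partial\Delta_z$. This affine function is nonpositive at $a$ and $b$, nonnegative at $w$, and positive at $z$. So the chords are disjoint, a contradiction.

{\it Every gap $J_0$ contains an edge that is supporting from $\Om$.} Among all gaps $J\subset J_0$ of inscribed disks, choose one with the fewest vertices. Let $e\subset J$ be a closed edge, and let $z$ be an interior point of $e$. If $e\not\subset\partial\Delta_z$, then $\partial\Delta_z$ meets $\overline J\smallsetminus e$. So $\Delta_z$ has a gap in $J$ with one end at $z$. This gap omits an endpoint of $e$, contrary to the choice of $J$. Hence $e\subset\partial\Delta_z$.

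The last statement gives one supporting edge, on the boundary of an inscribed disk. Applied to a gap of that disk, it gives a second one.
\end{proof}

\begin{thm}\label{five}
If $n\le5$, then for all data there is exactly one polygon with these data, and it is the unique minimizer.
\end{thm}

\begin{proof}
Let $\g$ be a polygon with at most five edges. By Lemma \ref{kneser}, at most one edge is not supporting. Send an endpoint of that edge to $\infty$, or any vertex if there is no such edge. Every curved edge is now supporting. Its disk does not contain $\infty\in\g$, so the disk is bounded and contains the segment of the edge. Thus $\g$ is unobstructed, and by Theorem \ref{calib} it is the unique minimizer for its data. Existence is Theorem \ref{exist}.
\end{proof}

\section{Curves with six or more edges}\label{sec:six}

A hexagon can have two edges that are not supporting. We will see that it fails to be a minimizer when these two edges are almost full circles, each passing through the opening in the other. We begin with a necessary condition for minimality.

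\begin{lemma}\label{second}
Let $\g$ be a minimizer with $z_n=\infty$. Let $p_\pm\in\cE(\Om_\pm)$ be bounded, with $\langle p_+\rangle_{e_j}=\langle p_-\rangle_{e_j}$ for $1\le j\le n-2$. Then
\[
Q:=\cD_{\Om_+}(p_+)+\cD_{\Om_-}(p_-)-\sum_{j=1}^{n-2}\kappa_j\int_{e_j}(p_+^2-p_-^2)\dd s\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
Choose $\chi_j\in C_c^\infty(\C)$ whose support meets $\g$ only in the interior of $e_j$, with $\langle\chi_j\rangle_{e_j}=1$. By the implicit function theorem, there are $b_j(t)=O(t^2)$ such that $\sigma_+=tp_++\sum b_j(t)\chi_j$ and $\sigma_-=tp_-$ satisfy \eqref{adm2}. Expanding the exponentials in \eqref{adm2}, we get
\[
\int_{e_j}(\sigma_+-\sigma_-)\dd s=-\frac{t^2}2\int_{e_j}(p_+^2-p_-^2)\dd s+O(t^3).
\]
So \eqref{excess} equals $t^2Q+O(t^3)$. It is nonnegative by Lemma \ref{relax}.
\end{proof}

For $R>0$ and $\omega=e^{i\theta}$, consider the two arcs
\[
A=[-R,R],\qquad B=\{t\omega:t\in\R,\ |t|\ge1\}\cup\{\infty\},
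\]
where $A$ is oriented from left to right.

\begin{lemma}\label{link}
Let $\pi/2\le\theta<\pi$ and $R\sin\theta\ge200$. Then no polygon that has $A$ and $B$ among its edges is a minimizer.
\end{lemma}

\begin{proof}
The map $m(z)=1/(z+\omega)$ sends the vertex $-\omega$ to $\infty$. It sends $B$ to an unbounded edge, and $\H$ to a disk of radius $1/(2\sin\theta)$. The measure $\kappa\dd s$ on $m(A)$ pulls back to $k(x)\dd x$, where $k(x)=2\sin\theta/|x+\omega|^2$.

We construct a bounded function $p$ that is locally Lipschitz off $A\cup B$ and vanishes on $\bL$. Its boundary values from $\H$ will satisfy $\int_Akp=0$. The restrictions of $p\circ m^{-1}$ to the two sides of the image polygon then meet the conditions of Lemma \ref{second}, because they agree on every bounded edge other than $m(A)$. For these functions,
\[
Q=Q(p)=\cD_{\H\smallsetminus B}(p)-\int_Akp^2 .
\]

The harmonic function $p_0=\Re m$ satisfies $-\partial_yp_0=kp_0$ on $\R$. Let $\chi$ be the continuous function of $r=|z+\cos\theta|$ that equals $1$ for $r\le R/4$, equals $0$ for $r\ge R/2$, and is linear in between. Its support meets $\R$ inside $A$. On $\R$, the function $p_0$ is odd about $-\cos\theta$, while $k$ and $\chi$ are even. So $\int_Ak\chi p_0=0$. Green's formula gives $\cD_\H(p_0,\chi^2p_0)=\int_Ak\chi^2p_0^2$. Since $|p_0|\le1/r$ on $\H$,
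\[
Q(\chi p_0)=\int_\H p_0^2|\nabla\chi|^2\le\frac{16}{R^2}\cdot\frac{16}{R^2}\cdot\frac{3\pi R^2}{32}=\frac{24\pi}{R^2}.
\]

We now use the freedom to jump across $B$. The half-disk
\[
U=\{\omega(3+w):|w|<1,\ \Im w<0\}
\]
has its diameter on $B$. Its closure lies in $\H$, and $\chi=1$ there. Let $\psi=1-|w|$ on $U$ and $\psi=0$ elsewhere. Then $\cD_U(\psi)=\pi/2$. At the point $t\omega$ of the diameter, the outer normal of $U$ is $i\omega$, and the normal derivative of $p_0$ is $-\sin\theta/(t+1)^2$. By Green's formula and Jensen's inequality,
\[
\cD_U(p_0,\psi)=-\sin\theta\int_2^4\frac{1-|t-3|}{(t+1)^2}\dd t\le-\frac{\sin\theta}{16}.
\]
Let $p=\chi p_0+\eps\psi$ on $\H$, with $\eps=\sin\theta/(8\pi)$. Then
\[
Q(p)\le\frac{24\pi}{R^2}-\frac{\eps\sin\theta}8+\frac{\pi\eps^2}2=\frac{24\pi}{R^2}-\frac{\sin^2\theta}{128\pi}<0,
\]
because $3072\pi^2<200^2$.
\end{proof}

\begin{example}\label{hex}{\bf A family of hexagons.}

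Let $\lambda=(R+1)/(2\sqrt R)$. Assume either that $0<\theta<\pi$ and $\lambda\cos(\theta/2)<1$, or that $\theta=\pi$ and $R<1$. Then there is a unique $\varphi\in(0,\theta/2)$ with
\begin{equation}\label{tangent}
\cos(\theta/2)+\tan\varphi\,\sin(\theta/2)=\lambda .
\end{equation}
Let $\Delta_1$ be the disk with center $Re^{i\varphi}/\cos\varphi$ and radius $R\tan\varphi$. Let $\Delta_2$ be the disk with center $e^{i(\theta-\varphi)}/\cos\varphi$ and radius $\tan\varphi$. Both lie in the sector $\{0<\arg z<\theta\}$. They touch its boundary only at $R$ and at $\omega$, respectively. They are externally tangent to each other if
\[
R^2+1-2R\cos(\theta-2\varphi)=(R+1)^2\sin^2\varphi .
\]
This simplifies to $(R+1)\cos\varphi=2\sqrt R\cos(\theta/2-\varphi)$, which is \eqref{tangent}.

Let $\Gamma$ be the $C^1$ arc that follows $\partial\Delta_1$ counterclockwise from $R$ to the common point of the two circles, and then follows $\partial\Delta_2$ clockwise to $\omega$. It leaves $R$ in the direction $1$ and arrives at $\omega$ in the direction $\omega$. Hence
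\[
\g(R,\theta)=A\cup\Gamma\cup B\cup(-\Gamma)
\]
is a polygon with six edges and finite vertices, and it depends continuously on $(R,\theta)$. Its four edges in $\pm\Gamma$ are supporting.

If $\theta=\pi$, then $A$ and $B$ both lie on $\wR$. Both become straight when the vertex $1$ is sent to $\infty$, and the resulting polygon is unobstructed. So $\g(1/2,\pi)$ is a minimizer.

Now let $\delta=10^{-3}$. Starting from $(1/2,\pi)$, decrease $\theta$ to $\pi-\delta$, and then increase $R$ to $\delta^{-2}$. Along this path $\lambda\le1/\delta$ and $\cos(\theta/2)\le\delta/2$, so the hexagons are defined. At its end $R\sin\theta>200$. By Lemma \ref{link}, the last hexagon is not a minimizer.
\end{example}

The last hexagon and a minimizer for its data are two different polygons with the same data. To obtain two different minimizers, we use the whole path.

\begin{thm}\label{six}
For every $n\ge6$ there are data in $X_n$ with more than one minimizer.
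\end{thm}

\begin{proof}
Let $\g_t$, $0\le t\le1$, be the path in Example \ref{hex}, with the edge on $\partial\Delta_1$ divided into $n-5$ equal parts. These polygons have $n$ vertices. As before, $\g_0$ is a minimizer by Theorem \ref{calib}, and $\g_1$ is not a minimizer by Lemma \ref{link}.

A polygon with finite vertices is determined by the points $z_j$ and the unit tangents $e^{i\vartheta_j}$ there. These satisfy the $n$ equations
\begin{equation}\label{closing}
\vartheta_j+\vartheta_{j+1}-2\arg(z_{j+1}-z_j)=0\pmod{2\pi}.
\end{equation}
Let $N$ be the set of all solutions $(z_j,e^{i\vartheta_j})_{j=1}^n$ with distinct $z_j\in\C$. Suppose that a linear combination of the differentials of the left sides in \eqref{closing} vanishes, with real coefficients $a_j$. The terms in $\mathrm d\vartheta_j$ and $\mathrm dz_j$ give
\[
a_{j-1}+a_j=0,\qquad\frac{a_{j-1}}{z_j-z_{j-1}}=\frac{a_j}{z_{j+1}-z_j}.
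\]
Since $z_{j-1}\ne z_{j+1}$, all $a_j$ vanish. Thus $N$ is a manifold of dimension $2n$.

Assume that every $d\in X_n$ has only one normalized minimizer $\g^d$. By Theorem \ref{exist}, it depends continuously on $d$. So do the oriented circles of its edges, since each is determined by three of its points. Consider
\[
\Psi(d,\mu)=\mu(\g^d)\in N,
\]
defined on the open subset of $X_n\times\PSL(2,\C)$ where all vertices are finite. This is a continuous injective map between manifolds of dimension $2n$. By invariance of domain, its image is open. The image consists of all minimizers with finite vertices. Hence the set of $t$ for which $\g_t$ is a minimizer is open in $[0,1]$.

This set is also closed. Indeed, by Rad\'o's theorem \cite[Theorem 2.11]{Po}, the normalized conformal maps of $\g_t$ and the data of $\g_t$ depend continuously on $t$. By Theorem \ref{exist}, a limit of minimizers is a minimizer. As the set contains $0$ but not $1$, we have a contradiction.
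\end{proof}

Placing several copies of these data far apart produces many minimizers.

\begin{thm}\label{many}
For every $k\ge1$ there are data with $n\le5k+1$ that have at least $k+1$ minimizers.
\end{thm}

\begin{proof}
Take $d\in X_6$ with more than one minimizer. If it has infinitely many, we are done. Otherwise, let $\g^1,\dots,\g^m$ be its normalized minimizers. The vectors $P(\g^a)$ are distinct. By \eqref{super}, they are orthogonal to the affine changes of $x$ and $y$. So there is a vector $\xi$ tangent to $X_6$ such that, after reordering,
\[
P(\g^1)\cdot\xi<\dots<P(\g^m)\cdot\xi .
\]
In the space of normalized curves with six vertices, choose open neighborhoods $\cU_a$ of $\g^a$ with disjoint closures. For small $\eps>0$ the following holds.

\begin{itemize}
\item[($*$)] For $|t|\le\eps$, every normalized minimizer for $d+t\xi$ lies in some $\cU_a$. It lies in $\cU_1$ if $t=\eps$, and in $\cU_m$ if $t=-\eps$.
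\end{itemize}

The first sentence follows from Theorem \ref{exist}. For the second, let $\g$ be a minimizer for $d+t\xi$. By \eqref{super} and semiconcavity, $t\,(P(\g)-P(\g^a))\cdot\xi\le Ct^2$ for all $a$. As $P$ is continuous, such minimizers can accumulate only at $\g^1$ when $t\downarrow0$, and only at $\g^m$ when $t\uparrow0$.

For $t\in[-\eps,\eps]^k$ and large $L$, define $d_L(t)\in X_{5k+1}$ as follows. Its finite points form $k$ groups of five, and the $i$th group is $d+t_i\xi$ with both $x$ and $y$ translated by $(i-1)L$. Given a curve with these data, keep only $z_n$ and the vertices of the $i$th group, and normalize. We call the result the $i$th {\it block} of the curve. It has data $d+t_i\xi$.

Let $L\to\infty$ and $t^L\to t$, and let $\g_L$ be normalized minimizers for $d_L(t^L)$. We claim that along a subsequence, the $i$th block of $\g_L$ converges to a minimizer for $d+t_i\xi$, for each $i$.

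We first bound the energy of $\g_L$ from above. Apply \eqref{transport} to the pair $(u_0,v_0)$ of a minimizer for $d+t_i\xi$. This gives uniformly bounded admissible pairs for $d+t_i^L\xi$ whose total Dirichlet integrals tend to $\pi E(d+t_i\xi)$. Multiply them by the cutoff that equals $1$ for $|z|\le L^{1/4}$, equals $0$ for $|z|\ge L^{1/2}$, and is linear in $\log|z|$ in between. This increases the Dirichlet integrals by at most $o(1)$. Translate the $i$th pair by $(i-1)L$ and sum over $i$. Then \eqref{adm} holds within each group. On an interval between two groups, both sides of \eqref{adm} are $L+O(L^{1/2})$. We make them equal by adding a bump of width comparable to $L$ and of height $O(L^{-1/2})$, which costs $o(1)$. By Lemma \ref{relax},
\[
\limsup I(\g_L)\le\sum_iE(d+t_i\xi).
\]

In particular, along a subsequence the blocks converge to curves $\eta_i$ with data $d+t_i\xi$. The conformal maps of the $i$th block are those of $\g_L$, precomposed with the translation by $(i-1)L$ and postcomposed with an affine map. Apply (E1) and Fatou's lemma on the disjoint disks $|z-(i-1)L|<L/2$. This gives $\sum_iI(\eta_i)\le\liminf I(\g_L)$. So every $\eta_i$ is a minimizer, as claimed.

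By the claim and ($*$), we can fix $L$ so large that the following holds for all $t\in[-\eps,\eps]^k$. The $i$th block of every minimizer for $d_L(t)$ lies in some $\cU_{a_i}$, where $a_i=1$ if $t_i=\eps$ and $a_i=m$ if $t_i=-\eps$. Call $(a_1,\dots,a_k)$ the label of the minimizer. For each label, consider the set of $t$ for which $d_L(t)$ has a minimizer with that label. These finitely many sets cover the cube, and they are closed by Theorem \ref{exist}. None of them meets two opposite faces. By Lebesgue's covering theorem \cite[Chapter IV]{HW}, some $t$ belongs to at least $k+1$ of them. Minimizers with different labels are different.
\end{proof}

The proofs of Theorems \ref{six} and \ref{many} do not locate the data with several minimizers, and they leave the following question open.

\begin{prob}
Is the number of minimizers finite for all data? If so, how fast does its maximum over $X_n$ grow with $n$?
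\end{prob}

\end{document}
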